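\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathsf A}\newcommand{\sU}{\mathsf U}\newcommand{\sC}{\mathsf C}
\newcommand{\sZ}{\mathsf Z}\newcommand{\sJ}{\mathsf J}\newcommand{\rE}{\mathsf E}
\newcommand{\rT}{\mathsf T}
\newcommand{\sO}{\mathcal O}\newcommand{\sE}{\mathcal E}\newcommand{\sF}{\mathcal F}
\newcommand{\sM}{\mathcal M}\newcommand{\sN}{\mathcal N}
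\newcommand{\fU}{\mathfrak U}\newcommand{\fF}{\mathfrak F}\newcommand{\fB}{\mathfrak B}
\newcommand{\g}{\mathfrak g}\renewcommand{\b}{\mathfrak b}
\renewcommand{\t}{\mathfrak t}\newcommand{\n}{\mathfrak n}\newcommand{\m}{\mathfrak m}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\I}{\mathrm I}\newcommand{\rQ}{\mathrm Q}\newcommand{\e}{\mathrm e}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Coh}{\mathrm{Coh}}\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\ch}{\mathrm{ch}}\newcommand{\pr}{\mathrm{pr}}\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\HC}{\mathrm{HC}}\newcommand{\hb}{\mathrm{hb}}
\newcommand{\af}{\mathrm{af}}\newcommand{\ex}{\mathrm{ex}}\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Db}{D^{\mathrm b}}
\renewcommand{\mod}{\text{-}\mathrm{mod}}
\newcommand{\xs}{\xrightarrow{\ \sim\ }}
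\newcommand{\ov}{\overline}\newcommand{\us}{{\underline s}}

\begin{document}
\title{Category $\mathcal O$ for hybrid quantum groups and the Kostant section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Situ proved that the principal block of category $\mathcal O$ for the hybrid quantum
group at a root of unity is equivalent to a category of equivariant modules over the
non-commutative Springer resolution. We give a short proof of this theorem and of its
deformed version. Each side is a category of equivariant modules over a finite algebra
on a Borel subalgebra, and we compare the two algebras by restricting them to a Kostant
section. The proof needs no localization theorem, constructible sheaves or theory of
highest weight categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

\subsection{Hybrid quantum group and its category $\sO$}
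Fix a simply-connected semisimple complex group $G$, a Borel subgroup $B$ and a maximal
torus $T\subset B$. Write $\g,\b,\t$ for their Lie algebras, $\n=[\b,\b]$, and $W$ for
the Weyl group. Let $\zeta$ be a root of unity whose order $l$ is as in
\S\ref{ss:root}. Gaitsgory's hybrid quantum group \cite{Ga21}
$$U^\hb_\zeta=\fU^-_\zeta\otimes\fU^0_\zeta\otimes U^+_\zeta$$
takes its first two factors from the De Concini--Kac form $\fU_\zeta$ and the third from
the Lusztig form $U_\zeta$. This decomposition defines a category $\sO_\zeta$ of modules
with integral weights. Its principal block $\sO^0_\zeta$ carries a reflection functor for
each simple affine reflection.

\subsection{Main result}
Let $\A$ be the non-commutative resolution of Bezrukavnikov--Mirkovi\'c \cite{BM13}. It
is a $G$-equivariant algebra over $\C[\g\times_{\t/W}\t]$, and its modules also carry
reflection functors. Let $\pi_{\widetilde\sN}:\widetilde\sN=G\times^B\n\to\g$ be the
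Springer map.

\begin{thmx}[=Corollary \ref{cor:main}]\label{thm:A}
The abelian categories $\sO^0_\zeta$ and $\Coh^G(\pi_{\widetilde\sN}^*\A)$ are equivalent,
by a functor that intertwines all finite and affine reflection functors.
\end{thmx}

This is the main theorem of Situ \cite{Si23}, where $l$ is also assumed to be a prime
power. That proof uses Tanisaki's localization theorem \cite{Ta21}, a description of the
Steinberg block \cite{Si22} and Bezrukavnikov's equivalence \cite{Be16}, in order to match
projective objects in truncations of the two categories. Losev \cite{Lo23b} independently
described all integral blocks, without the prime power assumption. He deforms the quantum
parameter, develops a comparison theory for highest weight categories, and relies on
\cite{BL12} and on the modular case \cite{Lo23a}. More recently Vu \cite{Vu26} related
quantum Harish-Chandra bimodules to $\A$-bimodules, also by deforming the quantum parameter.

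The proof given here uses none of these results, and $l$ need not be a prime power. Its
inputs are the structure theory of quantum groups from the 1990s, listed in
\S\ref{ss:qg}, and the basic properties of $\A$, listed in \S\ref{ss:nc}. There are two
steps.

\subsection{Category $\sO$ as a category of equivariant modules}
By Lusztig's splitting of the quantum Frobenius map, $U^\hb_\zeta$ is a smash product with
$U\n$. After a change of grading, $\sO_\zeta$ therefore becomes the category of
$B$-equivariant modules over a finite $\C[\n]$-algebra. The category
$\Coh^G(\pi_{\widetilde\sN}^*\A)$ has the same form. So we only need a $B$-equivariant
Morita equivalence. In \cite[\S6]{Si23} such equivariance is deduced from the main theorem,
whereas here it is present from the start.

\subsection{The Kostant section and the functor $\V$}
Deform both algebras from $\n$ to $\b_S=\b\times_\t\Spec S$, where $S$ is the completion of
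$\C[\t]$ at $0$. An equivariant vector bundle on $\b_S$ is determined by its restriction
to a Kostant section, together with a grading of the generic fibre (Lemma
\ref{lem:kostant}). On that section both algebras are matrix algebras over
$S\otimes_{S^W}S$, and both families of reflection functors become the same Soergel
bimodules. On each side, a projective generator is obtained from a single module by
reflection functors. The two generators then have the same endomorphism algebra.

The method goes back to Soergel \cite{So90}, and generic gradings are used in this way by
Andersen--Jantzen--Soergel \cite{AJS94} and Abe \cite{Ab21}. The idea of computing
translation functors on a Kostant section, where the algebra is Azumaya, is taken from the
work of Bezrukavnikov--Riche \cite{BR22} on modular Harish-Chandra bimodules. On the
coherent side, restriction to the Kostant section appears in \cite{Do11,MR18}. Soergel-type
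functors also underlie \cite{Si23,Lo23b,Vu26}, and \cite{Vu26} is closest to our argument
in the way projective objects are generated and matched. Our contribution is to carry out
the whole comparison among $B$-equivariant vector bundles on $\b_S$, where full
faithfulness is elementary and truncations are unnecessary.

\subsection{Deformations}
Theorem \ref{thm:A} is a specialization of the following statement, which contains
\cite[Thm B]{Si23}. Here $\sO^0_S$ is the deformed principal block, $\pi:\tg\to\g$ is the
Grothendieck map, and $\A_{(\t/W)_{\hat0}}$ is the base change of $\A$ to the completion
of $\t/W$ at $0$.

\begin{thmx}[=Theorem \ref{thm:main}]
There is an $S\otimes_{S^W}S$-linear equivalence
$\Coh^G(\pi^*\A_{(\t/W)_{\hat0}})\simeq\sO^0_S$ that intertwines the reflection functors.
\end{thmx}

Theorem \ref{thm:main} also identifies the objects corresponding to Verma modules. We do
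not revisit the application to graded multiplicities in \cite[\S7]{Si23}.

\subsection{Organization of the paper}
Sections \ref{s:quantum} and \ref{s:nc} present the two categories as categories of
equivariant modules and construct their projective generators. Section \ref{s:V} proves a
uniqueness theorem for such categories. Section \ref{s:main} checks its hypotheses on both
sides.

\subsection{Conventions}\label{ss:conv}
Let $\K$ be the fraction field of $S$, and let $h\in\t(S)$ be the tautological point. Put
$$R=\C[\b_S]=S\otimes\C[\n],\qquad D=S\otimes_{S^W}S .$$
The ring $D$ is complete local, and it is free of rank $|W|$ over the first factor $S$. For
$w\in W$, let $S_w$ be the $D$-module $S$ on which $f\otimes g$ acts by $f\,w(g)$. The map
$D\to\prod_wS_w$ is injective and becomes bijective over $\K$.

A \emph{$B$-algebra} is an $R$-algebra $\sC$, finitely generated and projective over $R$,
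with a compatible rational action of $B$. We write $\sC\mod$ for the category of finitely
generated modules and $\sC\mod^B$ for the equivariant ones. The symbol $\Hom_\sC$ always
means all $\sC$-linear maps. For equivariant modules it is an equivariant $R$-module.
Bimodules are $R$-central and finitely generated. An \emph{equivariant functor} is the
tensor product with an equivariant bimodule, which we denote by the same letter. It acts
on both $\sC\mod$ and $\sC\mod^B$.

The \emph{trace ideal} $\sJ$ of a family of finitely generated projective modules $Q_i$
over a ring $\sC$ is the sum of the images of all maps $Q_i\to\sC$. By projectivity,
$\Hom_\sC(Q_i,\sC/\sJ)=0$ for all $i$. If $\sJ=\sC$, some finite direct sum of the $Q_i$
is a projective generator. If the $Q_i$ are equivariant, $\sJ$ is $B$-stable.

\section{Quantum groups and their category $\sO$}\label{s:quantum}

\subsection{Root data}\label{ss:root}
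Write $B=TN$, and let $B^-=TN^-$ be the opposite Borel subgroup. Let $\Lambda\supset\rQ$ be
the weight and root lattices, $\e=|\Lambda/\rQ|$, and let $\Phi^+$ be the set of roots of
$B$, with half sum $\rho$. For a simple reflection $s\in\I\subset W$, let $\alpha_s$ be the
simple root and $e_s\in\n$ the Chevalley generator. The longest element of $W$ is $w_0$.
The invariant form on $\Lambda$ has $(\alpha,\alpha)=2$ for short roots.

We assume that $l$ is odd, greater than the Coxeter number and prime to $\e$, and that
$3\nmid l$ if $G$ has a factor of type $G_2$. Let $\zeta_\e$ be the $l$-th root of unity
with $\zeta_\e^\e=\zeta$, which we use to form fractional powers of $\zeta$. Define
$\zeta^\mu\in T$ by $\lambda(\zeta^\mu)=\zeta^{(\lambda,\mu)}$. Then $\mu\mapsto\zeta^\mu$
identifies $\Lambda/l\Lambda$ with the $l$-torsion of $T$.

The groups $W_\af=W\ltimes\rQ\subset W_\ex=W\ltimes\Lambda$ act on $\Lambda$ by
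$$t(\nu)w\bullet\mu=w(\mu+\rho)-\rho+l\nu .$$
Let $\I_\af\subset W_\af$ be the reflections in the walls of the fundamental alcove, which
contains the weight $0$. For $s\in\I_\af$, let $r_s$ be its image in $W$, and fix a weight
$\omega_s$ in the closed fundamental alcove with stabilizer $\{1,s\}$. Since $l$ is prime
to $\e$, an element of $W_\ex$ that moves some weight by an element of $\rQ$ lies in
$W_\af$. In particular the stabilizer of any weight $\omega$ lies in $W_\af$. Its image
$W_\omega$ in $W$ is the stabilizer of $\zeta^{2(\omega+\rho)}$.

\subsection{Quantum groups}\label{ss:qg}
We use generators $E_s,F_s,K_\lambda$ ($s\in\I$, $\lambda\in\Lambda$), with
$$\Delta(E_s)=E_s\otimes K_{\alpha_s}+1\otimes E_s,\qquad
\Delta(F_s)=F_s\otimes1+K_{\alpha_s}^{-1}\otimes F_s .$$
The De Concini--Kac form is generated by these elements. Adjoining the divided powers
$E_s^{(k)}$ gives the hybrid form, and adjoining also the $F_s^{(k)}$ gives the Lusztig
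form. Specializing $q^{1/\e}$ to $\zeta_\e$ gives maps of Hopf algebras
$\fU_\zeta\to U^\hb_\zeta\to U_\zeta$. We identify $\fU^0_\zeta=\C[T]$. The image of the
first map is
$$\fU^b_\zeta=\fU^-_\zeta\otimes\fU^0_\zeta\otimes u^+_\zeta
=\fU_\zeta/(E_\beta^l,\ \beta\in\Phi^+),$$
where $u^+_\zeta$ is the positive part of the small quantum group. We need the following
classical facts. Put $n=l^{|\Phi^+|}$.

\begin{enumerate}
\item[(Q1)] \cite[Thms 35.1.8, 35.4.2]{Lu93}, \cite[\S3]{DK90}.
The assignment $e_s\mapsto E_s^{(l)}$ defines an algebra map $U\n\to U^+_\zeta$, and
multiplication $u^+_\zeta\otimes U\n\to U^+_\zeta$ is bijective. The commutator with
$E_s^{(l)}$ specializes to a derivation $\partial_s$ of $\fU_\zeta$. Consequently
$U^\hb_\zeta=\fU^b_\zeta\rtimes U\n$.

\item[(Q2)] \cite{DK90}, \cite[\S5]{DKP92}.
The elements $E_\beta^l,F_\beta^l,K_\lambda^l$ generate a central Hopf subalgebra
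$Z_\Fr=Z^-_\Fr\otimes Z^0_\Fr\otimes Z^+_\Fr$, over which $\fU_\zeta$ is finite and free.
The algebra $\fU^-_\zeta$ is free of rank $n$ over $Z^-_\Fr$. There is an isomorphism
$\Spec Z_\Fr\simeq N^-\times T\times N$ under which $K_\lambda^l$ is the character
$\lambda$, the $E_\beta^l$ cut out $T\times N$, and weight $l\nu$ corresponds to weight
$\nu$ for conjugation by $T$. The map $\kappa(n_1,t,n_2)=n_1t^2n_2^{-1}\in G$ is \'etale.
On $Z_\Fr$, the derivation $\partial_s$ is a unit of $Z^0_\Fr$ times the lift along
$\kappa$ of the vector field by which $e_s$ acts on $G$ by conjugation.

\item[(Q3)] \cite{DKP92,DP93}.
The center of the quantum group at generic $q$ specializes to a subalgebra
$Z_\HC\simeq\C[T]^W$ of $\fU_\zeta$, whose image in $U^\hb_\zeta$ is central. An element
$\phi\in Z_\HC$ acts by $\phi(\zeta^{2\rho}t^2)$ on a highest weight vector on which
$\fU^0_\zeta$ acts through the point $t$ of $T$. The center of $\fU_\zeta$ is
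$Z_\Fr\otimes_{\C[T]^W}Z_\HC$. Here $\C[T]^W=\C[G]^G$ maps to $Z_\Fr$ by $\kappa^*$, and
to $Z_\HC$ by pullback along the $l$-th power map.

\item[(Q4)] \cite{BG97}, see \cite[Thm 2.9]{BG01} and also \cite{DKP93}.
Over the smooth locus of its center, $\fU_\zeta$ is an Azumaya algebra of rank $n^2$. This
locus contains every point whose image under $\kappa$ is regular in $G$, because $T/W$ is
smooth and $G\to T/W$ is smooth at regular elements.

\item[(Q5)] \cite{APW92}.
The baby Verma module of highest weight $-\rho$, that is, the Steinberg module, is
projective over the small quantum group.
\end{enumerate}

\subsection{Module categories}
Let $\tau=\exp(h)\in T(S)$. It makes $S$ an algebra over $\fU^0_\zeta$. The category
$\sO_S$ consists of the finitely generated $\Lambda$-graded $U^\hb_\zeta\otimes S$-modules
$M$ such that each $M_\mu$ is finitely generated over $S$, each $K_\lambda$ acts on $M_\mu$
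by $\lambda(\zeta^\mu\tau)$, and $U^+_\zeta$ acts locally unipotently. The objects killed
by the maximal ideal of $S$ form $\sO_\zeta$. The Verma module of highest weight $\mu$ is
$M(\mu)_S=\fU^-_\zeta\otimes S$.

\subsubsection{The algebra $\sU$}
On every object of $\sO_S$, the element $K_\lambda^l$ acts by $\lambda(\tau)^l$. So
$\fU^b_\zeta\otimes S$ acts through
$$\sU:=\fU^b_\zeta\otimes_{Z^0_\Fr}S .$$
This algebra is finite and free over its central subalgebra $Z^-_\Fr\otimes S$. The
$\partial_s$ kill $\fU^0_\zeta$, so they define an $S$-linear action of $\n$ on $\sU$.

\begin{lem}\label{lem:center}
There is an isomorphism of $S$-algebras $Z^-_\Fr\otimes S\simeq R$ that matches weight
$l\nu$ with weight $\nu$, and $\partial_s$ with $e_s$. Under it, $\kappa$ sends regular
nilpotent elements of $\n\subset\b_S$ to regular unipotent elements.
\end{lem}
\begin{proof}
By (Q2), $\kappa$ identifies the spectrum of $Z^-_\Fr\otimes S$ with $B\times_T\Spec S$,
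formed using the point $\tau^{2l}$. The map $x\mapsto\exp(2lx)$ is a $B$-equivariant
isomorphism of $S$-schemes from $\b_S$ to this fibre product. Under it
$\partial_s=u_se_s$ for some $u_s\in S^\times$. Units of $S$ have roots of all orders, so
there is $u\in T(S)$ with $\alpha_s(u)=u_s$ for all $s$. Composing with the action of $u$
removes the factors $u_s$. It changes neither weights nor regularity.
\end{proof}

From now on we regard $\sU$ as an $R$-algebra. Verma modules are free of rank $n$ over $R$.

\begin{prop}\label{prop:equiv}
The algebra $\sU$ has a structure of $B$-algebra for which $\sO_S=\sU\mod^B$. Tensoring
with the character $\C_\nu$ of $B$ corresponds to shifting weights by $l\nu$.
\end{prop}
\begin{proof}
Fix a set $\Lambda_1\subset\Lambda$ of representatives of $\Lambda/l\Lambda$. The points
$\zeta^\mu\tau$ give an isomorphism
$\fU^0_\zeta\otimes_{Z^0_\Fr}S\simeq\prod_{\mu\in\Lambda_1}S$. Let $1_\mu\in\sU$ be the
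corresponding idempotents. They are killed by $\n$. Every weight of $1_\mu\sU1_{\mu'}$ has
the form $\mu-\mu'+l\nu$, and we declare such a weight space to have $T$-weight $\nu$. This
is an algebra grading. It extends the grading of $R$, and $e_s$ has $T$-weight $\alpha_s$.
The $T$-weights are bounded above, so the actions of $T$ and $\n$ combine into a rational
action of $B$.

For $M\in\sO_S$, give $M_{\mu+l\nu}$ ($\mu\in\Lambda_1$) the $T$-weight $\nu$, and let
$e_s$ act by $E_s^{(l)}$. Then $M$ is a $B$-equivariant $\sU$-module. It is finitely
generated over $\sU$, by (Q1) and local finiteness of the $U\n$-action. Conversely, for
$M\in\sU\mod^B$ let $M_{\mu+l\nu}$ be the $T$-weight space of weight $\nu$ in $1_\mu M$. By
(Q1), $M$ is then a graded $U^\hb_\zeta\otimes S$-module. Since $M$ is finite over $R$, its
weights are bounded above and its weight spaces are finite over $S$. Hence $M\in\sO_S$.
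These constructions are inverse to each other.
\end{proof}

\subsubsection{Block decomposition}
Let $\sZ=S\otimes_{\C[T]^W}Z_\HC$, where $\psi\in\C[T]^W$ maps to $\psi(\tau^{2l})\in S$.
By (Q3), $\sZ$ maps to the $B$-invariant part of the center of $\sU$. It is a product of
complete local rings $\sZ_\omega$. These are indexed by the $W$-orbits of the points
$\zeta^{2(\omega+\rho)}$, or equivalently by the orbits $W_\ex\bullet\omega$. Accordingly
$\sU=\prod\sU_{[\omega]}$, and the principal block is $\sO^0_S=\sU_{[0]}\mod^B$.

The map $\phi\mapsto\phi(\zeta^{2(\omega+\rho)}\tau^2)$ identifies the completion of $Z_\HC$
at $\zeta^{2(\omega+\rho)}$ with $S^{W_\omega}$. Hence
$\sZ_\omega=S\otimes_{S^W}S^{W_\omega}\subset D$. In particular
$$\sZ_0=D,\qquad \sZ_{\omega_s}=D^s:=S\otimes_{S^W}S^{r_s}.$$
Since $\phi(\zeta^{2w(\omega+\rho)}\tau^2)=\phi(\zeta^{2(\omega+\rho)}w^{-1}(\tau)^2)$, we
obtain from (Q3) that
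\begin{equation}\label{eq:central}
\sZ_\omega\text{ acts on }M(t(\nu)w\bullet\omega)_S
\text{ through the same character as on }S_w .
\end{equation}

\subsubsection{Translation functors}
Let $\omega$ be $-\rho$ or one of the $\omega_s$, and let $V$ be the Weyl module of
$U_\zeta$ with extremal weight $\omega$. Writing $\pr$ for the block projections, set
$$\rT_0^\omega=\pr_\omega(-\otimes V),\qquad \rT^0_\omega=\pr_0(-\otimes V^*),\qquad
\Theta^r_s=\rT^0_{\omega_s}\circ\rT_0^{\omega_s}.$$

\begin{lem}\label{lem:transl}
\begin{enumerate}
\item The functors $\rT_0^\omega$ and $\rT^0_\omega$ are defined between $\sU_{[0]}\mod$
and $\sU_{[\omega]}\mod$. They are exact, biadjoint and equivariant. In particular they
preserve projective modules.
\item For $x\in W_\ex$ we have $\rT_0^\omega M(x\bullet0)_S\simeq M(x\bullet\omega)_S$. The
module $\rT^0_\omega M(x\bullet\omega)_S$ has a filtration with factors
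$M(xy\bullet0)_S$, one for each $y$ in the stabilizer of $\omega$. The factor with the
smallest highest weight is a quotient.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The Hopf subalgebra $Z_\Fr$ acts on $V$ by the counit. So for any $\sU$-module $M$,
the tensor product $M\otimes V$ is a $\sU$-module on which $R$ acts through $M$. The
functor $-\otimes V$ is exact and biadjoint to $-\otimes V^*$.

For $M,M'\in\sO_S$, the element $e_s$ acts on $\Hom_\sU(M,M')$ by the commutator with
$E_s^{(l)}$. We have
$$\Delta(E_s^{(l)})-E_s^{(l)}\otimes K_{\alpha_s}^l\ \in\ \fU^b_\zeta\otimes U^\hb_\zeta,$$
and $K_{\alpha_s}^l$ acts trivially on $V$. Hence
$[E_s^{(l)},f\otimes1]=[E_s^{(l)},f]\otimes1$ for $f\in\Hom_\sU(M,M')$. The map
$f\mapsto f\otimes1$ also preserves weights, so it is $B$-equivariant. Taking $M=\sU$, we
see that $\sU\otimes V$ is an equivariant bimodule and that the isomorphism
$(\sU\otimes V)\otimes_\sU M'\simeq M'\otimes V$ is equivariant. The same holds for $V^*$.

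(2) By the tensor identity, $M(\mu)_S\otimes V$ has a filtration with factors
$M(\mu+\lambda)_S$, where $\lambda$ runs over the weights of $V$ and larger weights come
first. The same holds for $V^*$. The factors that lie in a given block are determined by
the usual alcove combinatorics \cite[II.7.7--7.13]{Ja03}. By \S\ref{ss:root}, using
$W_\ex$ in place of $W_\af$ adds no further factors.
\end{proof}

\subsubsection{Projective generators}
For a finite sequence $\us=(s_1,\dots,s_k)$ in $\I_\af$, possibly empty, we write
$\Theta_\us=\Theta_{s_k}\circ\dots\circ\Theta_{s_1}$. Set
$$P^r=\rT^0_{-\rho}M(-\rho)_S\ \in\sO^0_S .$$

\begin{lem}\label{lem:gen-r}
The module $P^r$ is projective over $\sU_{[0]}$. A finite direct sum of modules
$\Theta^r_\us P^r$ is a generator of $\sU_{[0]}\mod$.
\end{lem}
\begin{proof}
\textit{Step 1.} For the first claim it suffices to show that $M=M(-\rho)_S$ is projective
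over $\sU$. Let $\m\subset R$ be the ideal of the origin. Both $\sU$ and $M$ are free over
$R$, and $M/\m M$ is projective over $\sU/\m\sU$ by (Q5). Hence
$\Tor_1^\sU(L,M)=\Tor_1^{\sU/\m\sU}(L,M/\m M)=0$ for every right $\sU/\m\sU$-module $L$.
So $M$ becomes projective after completion at $\m$. Write $M=F/F'$ with $F$ a finitely
generated free $T$-graded $\sU$-module and $F'$ a graded submodule. The finitely generated
graded $R$-module $\Ext^1_\sU(M,F')$ vanishes at $\m$. It is therefore zero by the graded
Nakayama lemma, and $M$ is projective.

\textit{Step 2.} We show that every $M(x\bullet0)_S$ is, as a $\sU$-module, a quotient of
some $\Theta^r_\us P^r$. This $\sU$-module does not change when $x$ is replaced by
$t(\nu)x$. So we may assume that $x=w_0y$, with $y\in W_\af$ and $y\bullet0$ dominant. Take
a reduced expression $y=s_1\cdots s_k$ and put $y_j=s_1\cdots s_j$. The corresponding
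minimal gallery stays in the dominant chamber and crosses each of its hyperplanes in the
positive direction. Thus $y_j\bullet0>y_{j-1}\bullet0$, and so
$w_0y_j\bullet0<w_0y_{j-1}\bullet0$. By Lemma \ref{lem:transl}(2), there are surjections
$$P^r\twoheadrightarrow M(w_0\bullet0)_S,\qquad
\Theta^r_{s_j}M(w_0y_{j-1}\bullet0)_S\twoheadrightarrow M(w_0y_j\bullet0)_S .$$
The claim follows from the exactness of the reflection functors.

\textit{Step 3.} Let $\sJ$ be the trace ideal of the modules $\Theta^r_\us P^r$. If the
object $\sU_{[0]}/\sJ$ of $\sO^0_S$ were nonzero, a vector of maximal weight would give a
nonzero map to it from some $M(x\bullet0)_S$. By Step 2 there would be a nonzero map to it
from some $\Theta^r_\us P^r$. This is impossible by \S\ref{ss:conv}, so $\sJ=\sU_{[0]}$.
\end{proof}

\section{Non-commutative Springer resolutions}\label{s:nc}

\subsection{Braid group action and tilting bundle}\label{ss:nc}
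Write the Grothendieck resolution as $\pi:\tg=G\times^{B^-}\b^-\to\g$. We use $B^-$ to
define the map $\tg\to\t$, the partial resolutions $\pi_s:\tg\to\tg_s$ for $s\in\I$, and
the line bundles $\sO_{\tg}(\lambda)$, which are pulled back from
$G\times^{B^-}\C_\lambda$. Thus dominant weights give semi-ample line bundles. Other
conventions are discussed in Remark \ref{rmk:conv}. All functors on $\Db\Coh(\tg)$ are
derived.

For $s\in\I$, let $\Theta^c_s=\pi_s^*\pi_{s*}$, and define $\T_s$ by the triangle of
integral kernels
\begin{equation}\label{eq:triangle}
\T_s\to\Theta^c_s\xrightarrow{\text{counit}}1\xrightarrow{+1}.
\end{equation}
Let $\fB_\ex$ be the braid group of $W_\ex$, with its standard elements $\tilde s$
($s\in\I_\af$) and $\theta_\lambda$ ($\lambda\in\Lambda$).

\begin{thm}[\cite{BR12}]
The functors $\T_s$ are invertible. There is a weak right action of $\fB_\ex$ on
$\Db\Coh(\tg)$, by $G$-equivariant kernels on $\tg\times_\g\tg$, in which $\tilde s$ acts
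by $\T_s^{-1}$ for $s\in\I$ and $\theta_\lambda$ acts by $-\otimes\sO_{\tg}(\lambda)$.
\end{thm}

For $s\in\I_\af\setminus\I$, we can write $\tilde s=b\tilde s'b^{-1}$ with $s'\in\I$ and
$b\in\fB_\ex$ \cite[Lem 6.1.2]{Ri10}. Put $\Theta^c_s=b^{-1}\circ\Theta^c_{s'}\circ b$ and
$\T_s=b^{-1}\circ\T_{s'}\circ b$. Then for every $s\in\I_\af$ the triangle
\eqref{eq:triangle} exists, and $\T_s$ is the action of $\tilde s^{-1}$. Let $\fB^+$ be
the monoid generated by the $\tilde s$, $s\in\I_\af$.

\begin{thm}[\cite{BM13}]\label{thm:BM}
There is a $G$-equivariant vector bundle $\sE$ on $\tg$ with the following properties,
where $\A=\End(\sE)^\op$.
\begin{enumerate}
\item The bundle $\sO_{\tg}$ is a direct summand of $\sE$, we have $\Ext^{>0}(\sE,\sE)=0$,
and $R\Hom(\sE,-):\Db\Coh(\tg)\to\Db(\A\mod)$ is an equivalence.
\item The complex $R\Hom(\sE,\sF)$ lies in degrees $\geq0$ if and only if
$\pi_*(b^{-1}\sF)$ does for all $b\in\fB^+$.
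\item The functors $\Theta^c_s$, $s\in\I_\af$, induce exact functors on $\A\mod$.
\end{enumerate}
\end{thm}

Thus $\Theta^c_s$ acts on $\A\mod$ by the $G$-equivariant, $\C[\g]$-central bimodule
$\Hom(\sE,\Theta^c_s\sE)$. The module $P^\g=\Hom(\sE,\sO_{\tg})$ is projective, and it
represents $\pi_*$.

\begin{lem}\label{lem:gen-c}
The algebra $\A$ is projective over $\C[\g]$, and the functors $\Theta^c_s$ preserve
projective $\A$-modules. A finite direct sum of modules $\Theta^c_\us P^\g$ is a generator
of $\A\mod$.
\end{lem}
\begin{proof}
The varieties $\tg$, $\tg_s$ and $\g$ are smooth of the same dimension and have trivial
canonical bundles. By Grothendieck duality,
$R\Hom_{\C[\g]}(\A,\C[\g])\simeq R\Hom(\sE,\sE)$. This is concentrated in degree $0$, so
$\A$ is projective over $\C[\g]$. Duality also gives $\pi_s^!\simeq\pi_s^*$. Hence each
$\Theta^c_s$ is self-adjoint. Being exact, it preserves projective modules.

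Let $\sJ$ be the trace ideal of the $\Theta^c_\us P^\g$, and let $\sF\in\Db\Coh(\tg)$
correspond to $\A/\sJ$. By adjunction, $\pi_*\Theta^c_\us\sF=0$ for all $\us$. The objects
with this property form a triangulated subcategory. It is stable under all $\Theta^c_s$,
and hence under all $\T_s$ by \eqref{eq:triangle}. So $\pi_*(b^{-1}\sF)=0$ for all
$b\in\fB^+$. By Theorem \ref{thm:BM}(2), the complex $(\A/\sJ)[1]$ lies in degrees
$\geq0$. Therefore $\sJ=\A$.
\end{proof}

\subsection{Base change to $\b_S$}
Set $\A^b_S=\A\otimes_{\C[\g]}R$ and $P^c=P^\g\otimes_{\C[\g]}R$. Then $\A^b_S$ is a
$B$-algebra, and $\tg\to\t$ gives a map from $D$ to the invariant part of its center. The
base change of $\tg$ to $(\t/W)_{\hat0}$ is $G\times^B\b_S$. Restriction to $\b_S$, and to
$\n$, therefore identifies
\begin{equation}\label{eq:induction}
\Coh^G(\pi^*\A_{(\t/W)_{\hat0}})=\A^b_S\mod^B,\qquad
\Coh^G(\pi_{\widetilde\sN}^*\A)=(\A^b_S\otimes_S\C)\mod^B .
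\end{equation}
The reflection functors on these categories are given by the base changes of the bimodules
$\Theta^c_s$. Similarly, $\T_s$ is given by the two-term complex of bimodules
$\Theta^c_s\to\A^b_S$. For a reduced expression $w=s_1\cdots s_k$ in $W$, put
$\T_w=\T_{s_1}\circ\dots\circ\T_{s_k}$.

Finally, let $\sM\in\A^b_S\mod^B$ be the pullback of $\sE^\vee$ along the map
$\b_S\to\tg$, $x\mapsto(w_0B^-,x)$. It is projective over $R$, and under
\eqref{eq:induction} it corresponds to the base change of $\sE^\vee$.

\section{The functor $\V$}\label{s:V}

\subsection{Restriction to the Kostant section}
Let $\eta=\sum_{s\in\I}e_s$, a regular nilpotent element. Consider the section
$\sigma=h+\eta$ of $\b_S\to\Spec S$. For an $R$-module $M$, put
$$\ov M=M\otimes_{R,\sigma}S .$$
A \emph{generic grading} on an $S$-module $L$ is a $\Lambda$-grading on
$L_\K=L\otimes_S\K$.

The point $h\in\t(\K)$ is regular, so the generic fibre $h+\n_\K$ of $\b_S$ is the
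homogeneous space $B_\K/T_\K$. In particular, a unique element of $N(\K)$ carries $h$ to
$\sigma$. For $M\in R\mod^B$, this element identifies $\ov M_\K$ with the fibre of $M$ at
$h$, which is a representation of $T$. So $\ov M$ is generically graded. This construction
is compatible with tensor products, and with $\Hom_R$ between projective modules.

\begin{lem}\label{lem:kostant}
The functor $M\mapsto\ov M$, from $B$-equivariant finitely generated projective $R$-modules
to generically graded $S$-modules, is fully faithful.
\end{lem}
\begin{proof}
Let $H=\Hom_R(M,M')$. We must show that evaluation at $\sigma$ maps $H^B$ bijectively onto
the set of elements of $\ov H$ of generic degree $0$. Since $h+\n_\K=B_\K/T_\K$, evaluation
maps $(H_\K)^B$ bijectively onto the degree $0$ part of $\ov H_\K$. So it suffices to show
that any $f\in(H_\K)^B$ with $f(\sigma)\in\ov H$ lies in $H$.

The ring $S$ is factorial. Choose a nonzero $a\in S$ with $af\in H$ and with as few prime
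factors as possible. Suppose that $a$ has a prime factor $p$, and let $k$ be the fraction
field of $S/pS$. Then $af\notin pH$, so $af$ gives a nonzero invariant section of a vector
bundle on $h+\n_k$. This section vanishes at $\sigma$, and hence on the $B_k$-orbit of
$\sigma$. On the other hand $[\b,\eta]=\n$, so $[\b\otimes S,\sigma]=\n\otimes S$ by
Nakayama's lemma. The orbit of $\sigma$ is therefore open and dense in $h+\n_k$, which is a
contradiction. Thus $a$ is a unit.
\end{proof}

\subsection{Hecke data}
For $x=t(\nu)w\in W_\ex$, let $S_x$ be the $D$-module $S_w$ placed in generic degree $\nu$.
Let $L$ be a finitely generated $D$-module with a $D$-stable generic grading. Then $L_\K$
is a direct sum of modules $(S_x)_\K$, and we record their multiplicities as an element
$\ch\,L\in\Z[W_\ex]$.

\begin{definition}
A \emph{Hecke datum} consists of
\begin{itemize}
\item a $B$-algebra $\sC$ with a map of $S$-algebras $D\to Z(\sC)^B$,
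\item a module $P\in\sC\mod^B$ that is projective over $\sC$,
\item equivariant endofunctors $\Theta_s$, $s\in\I_\af$, that preserve projective
$\sC$-modules,
\end{itemize}
subject to the following conditions.
\begin{enumerate}
\item[(H1)] The $D$-module $\ov P$ is free and nonzero, and $\ov\sC\xs\End_D(\ov P)$.
\item[(H2)] The $D$-bimodule $X_s=\ov{\Hom_\sC(P,\Theta_sP)}$ is isomorphic to
$D\otimes_{D^s}D$, and $\ch(X_s\otimes_DS_w)=w+ws$ for all $w\in W$.
\item[(H3)] A finite direct sum of modules $\Theta_\us P$ is a generator of $\sC\mod$.
\end{enumerate}
\end{definition}

In (H2), an element $d\in D$ acts on the left through its action on $\Theta_sP$, and on the
right through $\Theta_s(d|_P)$. Condition (H2) determines $X_s$ as a \emph{generically
graded} bimodule. Indeed, $(D\otimes_{D^s}D)_\K$ is a direct sum of $2|W|$ pairwise
non-isomorphic one-dimensional bimodules. Each of them must be homogeneous, and the formula
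for $\ch$ prescribes its degree.

Given a Hecke datum, define
$$\V M=\ov{\Hom_\sC(P,M)}=\Hom_{\ov\sC}(\ov P,\ov M),\qquad M\in\sC\mod^B .$$
This is a generically graded $D$-module. By (H1), the functor $\Hom_{\ov\sC}(\ov P,-)$ is
an equivalence $\ov\sC\mod\simeq D\mod$, and $\V P=D$ is concentrated in generic degree
$0$. So for $Q,M\in\sC\mod^B$ with $Q$ projective over $\sC$, there are isomorphisms
\begin{equation}\label{eq:V}
\ov{\Hom_\sC(Q,M)}\simeq\Hom_D(\V Q,\V M),\qquad X_s\otimes_D\V M\simeq\V\Theta_sM,
\end{equation}
natural with respect to all $\ov\sC$-linear maps between the restricted modules. They
preserve generic gradings, because they come from the equivariant maps
\begin{align*}
\Hom_\sC(Q,M)\otimes_R\Hom_\sC(P,Q)&\to\Hom_\sC(P,M),& f\otimes g&\mapsto f\circ g,\\
\Hom_\sC(P,\Theta_sP)\otimes_R\Hom_\sC(P,M)&\to\Hom_\sC(P,\Theta_sM),&
f\otimes g&\mapsto\Theta_s(g)\circ f .
\end{align*}

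\subsection{Uniqueness}

\begin{thm}\label{thm:unique}
Let $(\sC,P,\Theta_s)$ and $(\sC',P',\Theta'_s)$ be Hecke data. There is an equivariant
$D$-linear Morita equivalence $\fF$ from $\sC$ to $\sC'$, with isomorphisms of equivariant
functors
$$\fF\circ\Theta_s\simeq\Theta'_s\circ\fF,\qquad s\in\I_\af .$$
Moreover, suppose that $M\in\sC\mod^B$ and $M'\in\sC'\mod^B$ are projective over $R$, and
that $\V M\simeq\V M'$ as generically graded $D$-modules. Then $\fF M\simeq M'$.
\end{thm}
\begin{proof}
By (H3), there is a finite family of sequences $\us$ for which both
$Q=\bigoplus\Theta_\us P$ and $Q'=\bigoplus\Theta'_\us P'$ are projective generators. Put
$\rE=\End_\sC(Q)^\op$ and $\rE'=\End_{\sC'}(Q')^\op$. The equivariant functors
$\Hom_\sC(Q,-)$ and $Q\otimes_\rE-$ are inverse equivalences between $\sC\mod$ and
$\rE\mod$. The adjunction maps are equivariant, so they are also inverse equivalences
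between $\sC\mod^B$ and $\rE\mod^B$. They turn $\Theta_s$ into the $\rE$-bimodule
$\Hom_\sC(Q,\Theta_sQ)$. The same holds for $Q'$.

By (H2) and \eqref{eq:V}, both $\V Q$ and $\V Q'$ are isomorphic to the generically graded
$D$-module
$$L=\bigoplus_\us X_{s_k}\otimes_D\dots\otimes_DX_{s_1}\otimes_DD .$$
Using \eqref{eq:V} again, we get
\begin{gather*}
\ov\rE\simeq\End_D(L)^\op\simeq\ov{\rE'},\\
\ov{\Hom_\sC(Q,\Theta_sQ)}\simeq\Hom_D(L,X_s\otimes_DL)
\simeq\ov{\Hom_{\sC'}(Q',\Theta'_sQ')},\\
\ov{\Hom_\sC(Q,M)}\simeq\Hom_D(L,\V M)\simeq\ov{\Hom_{\sC'}(Q',M')}.
\end{gather*}
These are generically graded isomorphisms of $D$-algebras, of bimodules and of modules,
respectively.

The modules $Q$, $\Theta_sQ$ and $M$ are projective over $R$, and $\Hom_\sC(Q,Y)$ is a
direct summand of a finite power of $Y$ for any $Y$. The same is true for the second datum.
So all the equivariant $R$-modules under the bars are projective. By Lemma
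\ref{lem:kostant}, the three isomorphisms lift uniquely to equivariant isomorphisms over
$R$. The lifts respect multiplication, the $D$-action and the module structures. Indeed,
each of these conditions is an equality of two equivariant maps between projective
$R$-modules, and Lemma \ref{lem:kostant} allows us to test it on $\sigma$. We may therefore
identify $\rE=\rE'$, and $\fF=Q'\otimes_\rE\Hom_\sC(Q,-)$ has all the required properties.
\end{proof}

\section{Main result: the equivalence $\fF$}\label{s:main}

\subsection{The quantum side}

\begin{prop}\label{prop:r}
The triple $(\sU_{[0]},P^r,\Theta^r_s)$ is a Hecke datum, and $\V M(x\bullet0)_S\simeq S_x$
for all $x\in W_\ex$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:transl} and \ref{lem:gen-r}, we only have to check (H1), (H2) and the
last formula.

\textit{Step 1.} Map $Z_\Fr$ to $S$ through $R$ and $\sigma$. By (Q3),
$$\ov\sU=\fU_\zeta\otimes_{Z_\Fr}S=\fU_\zeta\otimes_{Z(\fU_\zeta)}\sZ .$$
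By Lemma \ref{lem:center}, the closed point of $\Spec S$ lies over a regular unipotent
element of $G$. So by (Q4), $\ov{\sU_{[\omega]}}$ is an Azumaya algebra of rank $n^2$ over
$\sZ_\omega$. This ring is complete local with residue field $\C$, hence
$$\ov{\sU_{[\omega]}}\simeq\mathrm{Mat}_n(\sZ_\omega).$$
We use this to identify $\ov{\sU_{[\omega]}}$-modules with $\sZ_\omega$-modules. The
identification divides $S$-ranks by $n$. By \eqref{eq:central}, the restriction of
$M(t(\nu)w\bullet\omega)_S$ to $\sigma$ corresponds to the $\sZ_\omega$-module $S_w$.

The module $P^r$ is filtered by the $|W|$ modules $M(w\bullet0)_S$. So $\ov{P^r}$
corresponds to a projective $D$-module of $S$-rank $|W|$, which must be $D$. This proves
(H1). It also shows that $\V M$ is the $D$-module corresponding to $\ov M$.

\textit{Step 2.} The functor $\V$ is exact on short exact sequences of $R$-projective
modules, and $\V P^r$ has generic degree $0$. Hence each $\V M(w\bullet0)_S$ has generic
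degree $0$. Tensoring with $\C_\nu$, we obtain $\V M(x\bullet0)_S\simeq S_x$ for all $x$.
Now \eqref{eq:V} and Lemma \ref{lem:transl}(2) give
$$\ch(X_s\otimes_DS_w)=\ch\,\V\Theta^r_sM(w\bullet0)_S=w+ws .$$

\textit{Step 3.} Let $\omega=\omega_s$. The translation functors are $R$-linear, so they
restrict to an adjoint pair of exact functors between $D\mod$ and $D^s\mod$. The functor
$\rT_0^\omega$ is then $Y\otimes_D-$ for some $(D^s,D)$-bimodule $Y$. By exactness, $Y$ is
free over the local ring $D$. By Step 1 and Lemma \ref{lem:transl}(2), there are
isomorphisms of $D^s$-modules
$$Y\otimes_DS_w\simeq S_w,\qquad w\in W .$$
So $Y$ has rank one, and $D^s$ acts on it through a ring map $D^s\to D$. This map agrees
with the inclusion after composition with $D\hookrightarrow\prod_wS_w$, so it is the
inclusion. Thus $\rT_0^\omega$ is restriction of scalars, and its left adjoint
$\rT^0_\omega$ is $D\otimes_{D^s}-$. Evaluating their composite on $D$ gives
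$X_s\simeq D\otimes_{D^s}D$.
\end{proof}

\subsection{The coherent side}

\begin{prop}\label{prop:c}
The triple $(\A^b_S,P^c,\Theta^c_s)$ is a Hecke datum, and $\V\sM\simeq S_{w_0}$.
\end{prop}
\begin{proof}
Projective modules and projective generators are preserved by base change. So by Lemma
\ref{lem:gen-c}, we again only have to check (H1), (H2) and the last formula.

\textit{Step 1.} The section $\sigma$ takes values in the regular locus $\g^\reg$. Over
$\g^\reg$, the varieties $\tg$ and $\tg_s$ are $\g^\reg\times_{\t/W}\t$ and
$\g^\reg\times_{\t/W}\t/\langle s\rangle$. Hence the pullback of $\tg$ along $\sigma$ is
$\Spec D$, and $\sE$ pulls back to a free $D$-module $\ov\sE$. We obtain
$\ov{\A^b_S}=\End_D(\ov\sE)^\op$ and $\ov{P^c}=\Hom_D(\ov\sE,D)$, which proves (H1).

The fibre of $\tg$ over $h\in\t(\K)$ consists of the points $(wB^-,h)$, $w\in W$. Such a
point maps to $w^{-1}h\in\t$, so $D$ acts on its residue field as it does on $(S_w)_\K$.
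The torus $T$ acts by the weight $w\lambda$ on the fibre of $\sO_{\tg}(\lambda)$ at this
point. Also $\Hom_{\A^b_S}(P^c,\sM)$ is the pullback of $\sO_{\tg}$ along
$x\mapsto(w_0B^-,x)$. It follows that $\V\sM\simeq S_{w_0}$.

\textit{Step 2.} Over $\g^\reg$ the map $\pi$ is finite and flat. There, each of the
functors $\Theta^c_s$, $\T_s^{\pm1}$ and $-\otimes\sO_{\tg}(\lambda)$ is the tensor product
with a $G$-equivariant sheaf of $\pi_*\sO_{\tg}$-bimodules that is locally free on both
sides. Pulling back along $\sigma$ gives a generically graded $D$-bimodule. This is
compatible with composition of functors, and $\Theta^c_s$ gives $X_s$. By Step 1, the
bimodules attached to the generators are as follows.
\begin{itemize}
\item The functor $-\otimes\sO_{\tg}(\lambda)$ gives the bimodule $D$, since line bundles
on $\Spec D$ are trivial. Its component at $w$ has generic degree $w\lambda$. As
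$t(w\lambda)w=wt(\lambda)$, tensoring with it multiplies $\ch$ on the right by $t(\lambda)$.
\item For $s\in\I$, the functor $\Theta^c_s$ gives $D\otimes_{D^s}D$, in generic degree
$0$. Tensoring with it multiplies $\ch$ on the right by $1+s$.
\item For $s\in\I$, the functor $\T_s$ gives the kernel of the multiplication map
$D\otimes_{D^s}D\to D$. This is $D$ with one action twisted by $s$, in generic degree $0$.
It is its own inverse, and tensoring with it multiplies $\ch$ on the right by $s$.
\end{itemize}
In particular (H2) holds for $s\in\I$.

Let $b\in\fB_\ex$ have image $y\in W_\ex$. By the list above, $b$ gives the bimodule $D$
with one action twisted by an element of $W$, and it multiplies $\ch$ on the right by $y$.
Now let $\tilde s=b\tilde s'b^{-1}$ with $s'\in\I$. Then $X_s$ is the conjugate of
$D\otimes_{D^{s'}}D$ by an element of $W$. So it has the form $D\otimes_{D'}D$, where
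$D'=S\otimes_{S^W}S^r$ for a reflection $r\in W$. It multiplies $\ch$ on the right by
$y(1+s')y^{-1}=1+s$, and this forces $r=r_s$. Thus (H2) holds for all $s\in\I_\af$.
\end{proof}

\subsection{Proof of the main result}

\begin{thm}\label{thm:main}
There is a $D$-linear equivalence of abelian categories
$$\fF:\ \Coh^G(\pi^*\A_{(\t/W)_{\hat0}})=\A^b_S\mod^B\xs\sO^0_S$$
such that $\fF\circ\Theta^c_s\simeq\Theta^r_s\circ\fF$ for all $s\in\I_\af$, and
$$\fF\big(\T_w(\sM)\otimes\C_\nu\big)\simeq M(w_0w^{-1}\bullet0+l\nu)_S,
\qquad w\in W,\ \nu\in\Lambda .$$
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:unique} to the Hecke data of Propositions \ref{prop:c} and
\ref{prop:r}. This gives $\fF$, its compatibility with the reflection functors, and an
isomorphism $\fF\sM\simeq M(w_0\bullet0)_S$. Being equivariant, $\fF$ commutes with
$-\otimes\C_\nu$.

The formula now follows by induction on the length of $w$ from the following claim. If
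$\fF\sM'\simeq M(y\bullet0)_S$ with $y\in W$, and if $s\in\I$ satisfies $ys<y$, then
$\T_s\sM'$ lies in degree $0$ and $\fF\T_s\sM'\simeq M(ys\bullet0)_S$.

To prove the claim, note that $ys\bullet0>y\bullet0$. So Lemma \ref{lem:transl}(2) gives an
exact sequence
$$0\to M(ys\bullet0)_S\to\Theta^r_sM(y\bullet0)_S\xrightarrow{\ p\ }M(y\bullet0)_S\to0 .$$
The functor $\fF$ takes the counit $\Theta^c_s\sM'\to\sM'$ to a morphism
$\varphi:\Theta^r_sM(y\bullet0)_S\to M(y\bullet0)_S$ in $\sO_S$. It kills
$M(ys\bullet0)_S$, since $ys\bullet0$ is not a weight of the target. Hence $\varphi=cp$
for some $c\in S$. The counit is surjective over $\g^\reg$, and $\fF$ is $R$-linear, so
$\ov\varphi$ is surjective. Therefore $c$ is a unit, and the claim follows from
\eqref{eq:triangle}.
\end{proof}

\begin{corollary}\label{cor:main}
There is an equivalence of abelian categories
$\sO^0_\zeta\simeq\Coh^G(\pi_{\widetilde\sN}^*\A)$ that intertwines $\Theta^r_s$ and
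$\Theta^c_s$ for all $s\in\I_\af$.
\end{corollary}
\begin{proof}
The equivalence $\fF$ and the reflection functors are $S$-linear. Restrict them to the
objects killed by the maximal ideal of $S$, and use \eqref{eq:induction}.
\end{proof}

\begin{rmk}
The functor $\fF$ is given by an invertible $B$-equivariant bimodule that is central over
both $R$ and $D$. So it commutes with tensoring by representations of $B$, and it
specializes modulo any ideal of $D$ and any $B$-stable ideal of $R$. The same bimodule
gives an equivalence $\A^b_S\mod^T\simeq\sU_{[0]}\mod^T$. This last equivalence is the
statement that \cite[\S4]{Si23} derives from the localization theorem.
\end{rmk}

\begin{rmk}\label{rmk:conv}
One may label the simple reflections and the map $\tg\to\t$ by means of $B$ instead of
$B^-$, as in \cite{Si23}. One may also let $\fB_\ex$ act on the left instead of the right.
Let $*$ be the diagram automorphism $-w_0$. After either change, the proof of Proposition
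\ref{prop:c} yields a Hecke datum once the second factor of $D$ is twisted by $w_0$ and
$\Theta^c_s$ is renamed $\Theta^c_{s^*}$. Theorem \ref{thm:unique} then gives an
$S$-linear equivalence that matches $\Theta^c_s$ with $\Theta^r_{s^*}$. The automorphism
$*$ of $U^\hb_\zeta$ induces an autoequivalence of $\sO^0_\zeta$. It takes the reflection
functor defined by $\omega_s$ to the one defined by the weight $-w_0\omega_s$ on the wall
$s^*$. Composing with it shows that Theorem \ref{thm:A} holds as stated in these
conventions too.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ab21} N.~Abe, \emph{A bimodule description of the Hecke category},
Compos. Math. 157 (2021).

\bibitem{AJS94} H.~H.~Andersen, J.~C.~Jantzen and W.~Soergel, \emph{Representations of
quantum groups at a $p$th root of unity and of semisimple groups in characteristic $p$:
independence of $p$}, Ast\'erisque 220 (1994).

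\bibitem{APW92} H.~H.~Andersen, P.~Polo and K.~Wen, \emph{Injective modules for quantum
algebras}, Amer. J. Math. 114 (1992).

\bibitem{Be16} R.~Bezrukavnikov, \emph{On two geometric realizations of an affine Hecke
algebra}, Publ. Math. IH\'ES 123 (2016).

\bibitem{BL12} R.~Bezrukavnikov and Q.~Lin, \emph{Highest weight modules at the critical
level and noncommutative Springer resolution}, Contemp. Math. 565 (2012).

\bibitem{BM13} R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Representations of semisimple Lie
algebras in prime characteristic and the noncommutative Springer resolution},
Ann. of Math. 178 (2013).

\bibitem{BR12} R.~Bezrukavnikov and S.~Riche, \emph{Affine braid group actions on derived
categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem{BR22} R.~Bezrukavnikov and S.~Riche, \emph{Hecke action on the principal block},
Compos. Math. 158 (2022).

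\bibitem{BG97} K.~A.~Brown and K.~R.~Goodearl, \emph{Homological aspects of Noetherian PI
Hopf algebras and irreducible modules of maximal dimension}, J. Algebra 198 (1997).

\bibitem{BG01} K.~A.~Brown and I.~Gordon, \emph{The ramification of centres: Lie algebras
in positive characteristic and quantised enveloping algebras}, Math. Z. 238 (2001);
arXiv:math/9911234.

\bibitem{DK90} C.~De Concini and V.~G.~Kac, \emph{Representations of quantum groups at
roots of $1$}, Progr. Math. 92, Birkh\"auser, 1990.

\bibitem{DKP92} C.~De Concini, V.~G.~Kac and C.~Procesi, \emph{Quantum coadjoint action},
J. Amer. Math. Soc. 5 (1992).

\bibitem{DKP93} C.~De Concini, V.~G.~Kac and C.~Procesi, \emph{Some remarkable
degenerations of quantum groups}, Comm. Math. Phys. 157 (1993).

\bibitem{DP93} C.~De Concini and C.~Procesi, \emph{Quantum groups}, Lecture Notes in
Math. 1565, Springer, 1993.

\bibitem{Do11} C.~Dodd, \emph{Equivariant coherent sheaves, Soergel bimodules, and
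categorification of affine Hecke algebras}, arXiv:1108.4028.

\bibitem{Ga21} D.~Gaitsgory, \emph{A conjectural extension of the Kazhdan--Lusztig
equivalence}, Publ. Res. Inst. Math. Sci. 57 (2021).

\bibitem{Ja03} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed.,
Amer. Math. Soc., 2003.

\bibitem{Lo23a} I.~Losev, \emph{On modular Soergel bimodules, Harish-Chandra bimodules,
and category $\mathcal O$}, arXiv:2302.05782.

\bibitem{Lo23b} I.~Losev, \emph{Quantum category $\mathcal O$ vs affine Hecke category},
arXiv:2310.03153.

\bibitem{Lu93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{MR18} C.~Mautner and S.~Riche, \emph{Exotic tilting sheaves, parity sheaves on
affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture}, J. Eur. Math. Soc. 20 (2018).

\bibitem{Ri10} S.~Riche, \emph{Koszul duality and modular representations of semisimple
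Lie algebras}, Duke Math. J. 154 (2010).

\bibitem{Si22} Q.~Situ, \emph{Center of the category $\mathcal O$ for a hybrid quantum
group}, arXiv:2211.03139.

\bibitem{Si23} Q.~Situ, \emph{Category $\mathcal O$ for hybrid quantum groups and
non-commutative Springer resolutions}, arXiv:2308.07028.

\bibitem{So90} W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber
den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).

\bibitem{Ta21} T.~Tanisaki, \emph{Quantized flag manifolds and non-restricted modules over
quantum groups at roots of unity}, arXiv:2109.03319.

\bibitem{Vu26} T.~Vu, \emph{Quantum Harish-Chandra bimodules at roots of unity and affine
Hecke category}, arXiv:2606.26331.

\end{thebibliography}
\end{document}
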